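\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\II}{\mathfrak{I}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\title[Finite generation of the defining ideal]{Non-symmetrizable quantum groups: finite generation of the defining ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the defining ideal of Fang's quantum group, attached to an indecomposable non-symmetrizable generalized Cartan matrix $(c_{ij})$, is finitely generated if and only if $c_{ij}\equiv c_{ji} \pmod 2$ for all $i,j$. We also show that finite generation is undecidable for general Nichols algebras of diagonal type.
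\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivations}
Let $C=(c_{ij})_{i,j\in I}$ be a non-symmetrizable generalized Cartan matrix and let $q$ be an indeterminate. Fang \cite{F} attaches a quantum group $U_q(C)$ to $C$ by means of the averaged matrix $\overline C=\frac12(C+C^{t})$. Its two halves are Nichols algebras $T(V)/\II(V)$ with braiding matrices $(q^{\pm\overline c_{ij}})$.

The main theorems of \cite{F} say that the defining ideal $\II(V)$ is generated by the constants and, as a Hopf ideal, by the smaller set of pre-relations. The degrees of the pre-relations lie on an explicit quadric. These generators may be redundant, and it is left open whether finitely many suffice. The sufficient condition in the last section of \cite{F} fails whenever the Dynkin diagram has a cycle, hence for every non-symmetrizable $C$. The quadric alone does not decide the matter: it often has infinitely many integral points when the Serre relations already generate the ideal.

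\subsection{Defining ideals in Nichols algebras}
Andruskiewitsch \cite{A} asked when $\II(V)$ is finitely generated. Angiono \cite{An} proved that it is so for diagonal braidings with finite root system. Fr\o nsdal and Galindo \cite{FG} studied the constants for general parameters. The result closest to ours is due to Heckenberger and Zheng \cite{HZ}. They characterize the free Nichols algebras of diagonal type, relate freeness to Diophantine equations, and count the relations in the lowest degrees where relations occur. Our problem concerns the later degrees, where a relation may follow from earlier ones. For the analogous problem on Lie superalgebras with Cartan matrix, including examples with infinitely many relations, see \cite{GL}.

The specialization map of \cite{F}, shown there to be surjective, is bijective at $q=1$ by the work of Etingof and Kazhdan \cite{EK}. We use their results to pass to Lie algebras.

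\subsection{Main ideas and results}

\begin{theorem}\label{main}
Let $C$ be an indecomposable non-symmetrizable generalized Cartan matrix. The defining ideal of either half of $U_q(C)$ is finitely generated if and only if
\[c_{ij}\equiv c_{ji}\pmod 2\qquad\text{for all } i,j.\]
The same criterion holds for the Nichols algebra with braiding matrix $(q^{c_{ij}})$ and for the Lie algebra $\n_+(\overline C)$.
\end{theorem}

The elements of $\II(V)$ of bounded degree generate a Hopf ideal. So if one parity condition fails, no finite set of pre-relations generates $\II(V)$, even as a Hopf ideal.

One would like an effective criterion for all diagonal braidings. There is none.

\begin{theorem}\label{undec}
No algorithm decides, given a square matrix of Laurent monomials in finitely many indeterminates $t_1,t_2,\dots$, whether the corresponding Nichols algebra over $\mathbb{Q}(t_1,t_2,\dots)$ has a finitely generated defining ideal.
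\end{theorem}

We do not settle the case of an arbitrary one-parameter matrix $(q^{n_{ij}})$, and we do not consider roots of unity.

The main tool is a criterion for a degree to contain a relation which does not follow from lower ones (Proposition \ref{crit}). It adapts the inductive positivity argument of Kac and Peterson \cite[Theorem 11.7]{K} to matrices whose contravariant form is indefinite. The criterion asks for a functional on the free Lie algebra which vanishes on certain ideals. We build such functionals from long coloured trees, balanced so that the whole tree lies on the quadric while its proper subtrees with at least two vertices lie strictly on one side of it.

\subsection{Constitution of this paper}
Section \ref{S2} reduces the problem to Lie algebras and Section \ref{S3} proves the criterion. Section \ref{S4} collects the tools used in the constructions of Sections \ref{S5}--\ref{S7}. Theorems \ref{main} and \ref{undec} are proved in Sections \ref{S8} and \ref{S9}.

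\section{Recollections and specialization}\label{S2}

\subsection{Notation}
Let $B=(b_{ij})_{i,j\in I}$ be a real symmetric matrix and put $(\alpha_i,\alpha_j)=b_{ij}$. For $\beta=\sum\beta_i\alpha_i$ set
\[|\beta|=\sum\beta_i,\qquad Q(\beta)=\tfrac12(\beta,\beta),\qquad \la(\beta)=Q(\beta)-\tfrac12\sum b_{ii}\beta_i .\]
We constantly use the identities
\[\la(\beta+\gamma)=\la(\beta)+\la(\gamma)+(\beta,\gamma),\qquad
\la(\beta+t\alpha_i)=\la(\beta)+t\bigl(t-1+(\beta,\alpha_i)\bigr).\]

Put $q=e^{\hbar/2}$ and let $V$ be the braided vector space over $\RR((\hbar))$ with matrix $(q^{b_{ij}})$. The full twist acts in degree $\beta$ by $q^{2\la(\beta)}$, so the quadric mentioned above is $\la=0$. The number of minimal generators of $\II=\II(V)$ in degree $\alpha$ is
\[r_\alpha=\dim\bigl(\II/(V\II+\II V)\bigr)_\alpha .\]
It depends only on the restriction of $B$ to the support of $\alpha$. It is unchanged by field extensions and by cocycle twists \cite{AS}; in particular $(q^{c_{ij}})$ and $(q^{\overline c_{ij}})$ have the same $r_\alpha$.

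Let $\g(B)$ be the real contragredient Lie algebra of $B$ \cite[Chapter 1]{K}. Write its positive part as $\n=L/\rr$, where $L$ is free on the generators $e_i$.

\subsection{Specialization of minimal relations}

\begin{proposition}\label{spec}
We have $r_\alpha=\dim(\rr/[L,\rr])_\alpha$, and this is zero unless $\la(\alpha)=0$.
\end{proposition}

\begin{proof}
The vanishing of the right hand side is \cite[Proposition 9.11]{K}.

Let $U_\hbar$ be the Etingof--Kazhdan quantization functor. By \cite[Theorems 3.3 and 3.4]{EK}, which hold for any symmetrizable matrix, $U_\hbar(\mathfrak h\ltimes L)$ is generated by $\mathfrak h$ and free generators $E_i$ lifting the $e_i$, and $U_\hbar(\mathfrak h\ltimes\n)$ is its quotient by the radical of the Hopf pairing. On the free algebra in the $E_i$ this radical is $\II$. Hence $\II\cap\RR[[\hbar]]\langle E_i\rangle$ reduces modulo $\hbar$ onto $U(L)\rr$, and $\dim(T(V)/\II)_\alpha=\dim U(\n)_\alpha$.

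Let $\II'\subset\II$ and $\rr'\subset\rr$ be the ideals generated by the components of height less than $|\alpha|$. Reduction modulo $\hbar$ gives
\[\dim(T(V)/\II')_\alpha\le\dim U(L/\rr')_\alpha .\]
As $\rr$ is a graded coideal, so is $\rr'$. Thus $U_\hbar(\mathfrak h\ltimes L/\rr')$ is a flat graded quotient of $U_\hbar(\mathfrak h\ltimes L)$. It agrees with $U_\hbar(\mathfrak h\ltimes\n)$ in heights less than $|\alpha|$, so $\II'$ vanishes in it once $\hbar$ is inverted. This gives the opposite inequality. By the PBW theorem, $r_\alpha=\dim U(L/\rr')_\alpha-\dim U(\n)_\alpha=\dim(\rr/\rr')_\alpha$.
\end{proof}

\section{A criterion for new relations}\label{S3}

\begin{definition}
Let $0\ne\omega\in L_\alpha^*$. A degree $\beta$ is a \emph{pole} of $\omega$ if $\omega$ does not vanish on the ideal generated by $L_\beta$. We call $\omega$ and $\alpha$ \emph{critical} if $|\alpha|\ge2$, $\la(\alpha)=0$, and $\la(\beta)<0$ for every pole $\beta$ other than $\alpha$ and the simple roots.
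\end{definition}

\begin{proposition}\label{crit}
If $\alpha$ is critical, then $r_\alpha>0$.
\end{proposition}

\begin{proof}
The contravariant form $\langle\,,\rangle$ on $\n$, with $\langle e_i,e_j\rangle=\delta_{ij}$, is symmetric and non-degenerate in each degree. Let $\delta:\n\to\n\otimes\n$ be the adjoint of the bracket. It is injective in heights at least $2$, since the bracket is surjective there. The cocycle identity of the Lie bialgebra $\mathfrak h\ltimes\n$ gives, for $a\in\n_\beta$ and $b\in\n_\gamma$,
\[\delta[a,b]=a\cdot\delta b-b\cdot\delta a-(\beta,\gamma)(a\otimes b-b\otimes a).\]
By induction, $\delta$ followed by the bracket is the scalar $-2\la(\beta)$ on $\n_\beta$ (compare \cite[Lemma 11.6]{K}). Therefore
\begin{equation}\label{lap}
\langle\delta z,\delta z\rangle=-2\la(\beta)\langle z,z\rangle\qquad(z\in\n_\beta).
\end{equation}

Let $J\subset L$ be the ideal generated by the $L_\beta$ with $2\le|\beta|<|\alpha|$ and $\la(\beta)\ge0$. Let $P\subset\n$ be the orthogonal of its image, so that $\delta P\subset P\otimes P$.

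We claim that the form is positive definite on $P_\beta$ for $|\beta|<|\alpha|$. This is clear in height $1$. Let $0\ne z\in P_\beta$ with $|\beta|\ge2$. Then $\la(\beta)<0$ by the definition of $J$, and $\langle\delta z,\delta z\rangle>0$ by induction. So $\langle z,z\rangle>0$ by \eqref{lap}.

For $z\in P_\alpha$, the claim and \eqref{lap} now give $\delta z=0$, so $z=0$. Hence $L_\alpha=\rr_\alpha+J_\alpha$. A critical functional vanishes on $J_\alpha$, so $\rr_\alpha\not\subset J_\alpha$. But $[L,\rr]_\alpha\subset J_\alpha$, because $\rr$ is generated in degrees where $\la=0$. We conclude by Proposition \ref{spec}.
\end{proof}

\section{Functionals attached to trees}\label{S4}

\subsection{Trees}
Our trees are finite and have vertices coloured by $I$, with distinct colours on adjacent vertices. Some pairwise non-adjacent vertices of valency three may be \emph{doubled}. The degree of a tree is the sum of the simple roots of its vertices, doubled ones being counted twice. A \emph{part} is a subtree in which every vertex is counted once, except that a doubled vertex may be counted twice if its three neighbours are present.

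Without doubling, the functional in the next lemma is the pairing of \cite{S}. Its relation to rational functions goes back to \cite{SV,G}.

\begin{lemma}\label{tree}
For every tree $T$ there is a non-zero functional of degree $\deg T$ whose poles are degrees of parts of $T$.
\end{lemma}

\begin{proof}
Order $I$ and orient each edge towards the larger colour. Suppose first that nothing is doubled. The subtrees form a basis of a Lie algebra in which $[S,S']=-[S',S]=S\cup S'$ if $S,S'$ are disjoint and an edge goes from $S$ to $S'$, the other brackets being zero. Consider the free Lie algebra on letters $X_w$ indexed by the vertices. Send $X_w$ to $\{w\}$ and take the coefficient of $T$. The resulting multilinear functional $\phi_T$ vanishes on any monomial having a sub-bracket whose letters do not form a subtree.

Fix a vertex $w_1$ and sum over all orderings of the vertices beginning with it:
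\[\xi=\sum\frac{[\cdots[X_{w_1},X_{w_2}],\dots,X_{w_N}]}{(t_{w_1}-t_{w_2})\cdots(t_{w_{N-1}}-t_{w_N})}.\]
Then $\phi_T(\xi)=f_T:=\prod_{u\to v}(t_u-t_v)^{-1}$, whatever $w_1$ is. Indeed, let $v\ne w_1$ be a leaf with neighbour $u$. The sum over the positions of $v$ after $u$ telescopes to the factor $(t_u-t_v)^{-1}$, and the bracket supplies the sign of the edge.

In general, replace each doubled vertex by two copies $v',v''$, both joined to its three neighbours. Let $f$ be the product of all the edge factors and all the squares $(t_{v'}-t_{v''})^2$. For two of the three neighbours $u$ use
\[\frac{t_{v'}-t_{v''}}{(t_{v'}-t_u)(t_{v''}-t_u)}=\frac1{t_{v''}-t_u}-\frac1{t_{v'}-t_u}.\]
This gives $f=\sum\pm f_{T'}$, where in each tree $T'$ the two copies are joined through the third neighbour. Put $\phi=\sum\pm\phi_{T'}$. The brackets in $\xi$ span the multilinear component, and their coefficients are linearly independent (take iterated residues). So $\phi$ is determined by $\phi(\xi)=f$ and does not depend on the choice of the third neighbours. Hence, in a monomial on which $\phi$ is non-zero, every sub-bracket corresponds to a part of $T$.

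Let $\omega$ be the pull-back of $\phi$ under $e_i\mapsto\sum X_w$, the sum being over the vertices of colour $i$. Replace each $X_w$ in $\xi$ by the generator of its colour. The value of $\omega$ on this element is the sum of $f$ over all colour-preserving permutations of the variables. It is positive when the $t_w$ are distinct and decrease with the colour, so $\omega\ne0$.
\end{proof}

\subsection{Reflections}
The integers $d_j$ below need not be related to $B$.

\begin{lemma}\label{refl}
Let $\omega$ be a non-zero functional of degree $\alpha\ne\alpha_i$. For $j\ne i$ let $d_j\in\NN$ be such that $\alpha_j+(d_j+1)\alpha_i$ is not a pole. Put $s\alpha_i=-\alpha_i$ and $s\alpha_j=\alpha_j+d_j\alpha_i$. Then there is a non-zero functional of degree $s\alpha$ whose poles other than $\alpha_i$ lie on segments $[\beta,s\beta]$, where $\beta$ is a pole of $\omega$ and $\beta\le s\beta$.
\end{lemma}

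\begin{proof}
The functional factors through the quotient of $L$ by the elements $(\operatorname{ad}e_i)^{d_j+1}e_j$. By Lazard elimination this quotient is $\RR e_i\ltimes\mathfrak m$, with $\mathfrak m$ free on the $(\operatorname{ad}e_i)^le_j$, $l\le d_j$. So $\operatorname{ad}e_i$ extends to a locally finite action of $\mathfrak{sl}_2$ on $\mathfrak m$ by derivations, with Weyl reflection $s$.

The degrees occurring in the subspace $N=U(L)\omega$ of the graded dual $\mathfrak m^*$ are the poles of $\omega$ other than $\alpha_i$. The space $U(\mathfrak{sl}_2)N$ is stable under $L$ and has a non-zero element of degree $s\alpha$. The lowest degree $\beta$ of the $\mathfrak{sl}_2$-module generated by a homogeneous element of $N$ is reached by applying a power of $e_i$. Hence $\beta$ is a pole of $\omega$, and all degrees of that module lie in $[\beta,s\beta]$.
\end{proof}

\subsection{Pruning}
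From here to Section \ref{S8} we assume that $b_{ii}=2$ and that $k_{ij}=-b_{ij}$ lies in $\{0,1,\frac32,2,\frac52,\dots\}$ for $i\ne j$. If $k_{ij}>0$, then $ij$ is an edge of the diagram, with \emph{label} $k_{ij}$. It is \emph{simple} if $k_{ij}=1$ and \emph{heavy} otherwise. We use the same letter for a colour and its simple root, and for a tree and its degree.

In a tree without doubling, call the colour $i$ \emph{tame} if every vertex of colour $j\neq i$ has at most $k_{ij}$ neighbours of colour $i$. The tree is tame if all colours are.

\begin{lemma}\label{prune}
In a subtree with at least two vertices, deleting a non-empty set of leaves of a tame colour strictly increases $\la$. In particular $\la<0$ on tame trees with at least two vertices.
\end{lemma}

\begin{proof}
We apply this only to the set of all leaves of the colour, and ``deleting'' always has this meaning. Let $i$ be the colour, $t>0$ the number of its leaves and $\beta$ the remaining degree. Counting the edges at vertices of colour $i$ gives $t+2\beta_i\le\sum_{j\ne i}k_{ij}\beta_j$, that is, $(\beta,\alpha_i)\le-t$. Hence $\la(\beta+t\alpha_i)\le\la(\beta)-t$.
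\end{proof}

To \emph{prune} a subtree is to repeat this deletion for the indicated colours as long as possible.

\subsection{Balanced sequences}

\begin{lemma}\label{pell}
Let $f(a,c)=pa^2-Kac+p'c^2-ha-h'c$ have rational coefficients, with $p,h>0$. Suppose that $pt^2-Kt+p'$ has real irrational roots $\tau'<\tau$, with $\tau>0$ and $h\tau'+h'>0$. Then $f$ has integral zeros $(m,n)$ with $n\to+\infty$ and $m/n\to\tau$, such that
\[m=\mu n+o,\quad 0\le o\le h/p\quad\Longrightarrow\quad f(\mu c+o,c)<0\ \text{ for }0<c<n.\]
\end{lemma}

\begin{proof}
Put $\psi'=(h\tau'+h')/(p(\tau-\tau'))>0$ and $\psi=\psi'+h/p$. Then
\[f=p(a-\tau c-\psi)(a-\tau'c+\psi')+p\psi\psi'.\]
By Pell's equation the quadratic part has a hyperbolic integral automorphism. A suitable power of it, acting about the rational centre of the conic, preserves $\ZZ^2$. It multiplies the second factor by some number greater than $1$ and divides the first by the same number. Along the orbit of $(0,0)$ we get $n\to+\infty$ and $m-\tau n\to\psi>h/p$. So $\mu>\tau$ for large $n$. The function $c\mapsto f(\mu c+o,c)$ is then strictly convex, non-positive at $0$ and zero at $n$.
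\end{proof}

If $\mu n\in\NN$, the \emph{balanced sequence} of slope $\mu$ and length $n$ is defined by
\[\ell_1+\dots+\ell_i=\lfloor\mu i\rfloor+1\qquad(1\le i\le n).\]
Its terms are $\lfloor\mu\rfloor$ or $\lfloor\mu\rfloor+1$. Any $c$ consecutive terms have sum in $(\mu c-1,\mu c+1]$.

For $m=\mu n+2$ and $\mu>1$ we define a tree $T(m,n)$ with $n$ vertices called \emph{hubs} and $m$ called \emph{spokes}. Consecutive hubs are joined through a spoke, and further spokes are added as leaves until the $i$-th hub has valency $\ell_i+1$. A subtree with $a$ spokes and $c$ hubs satisfies $c-1\le a\le\mu c+2$.

\subsection{Conventions}
In each construction below, $n$ is large, $\alpha$ is the degree of the functional constructed, and $O$-constants do not depend on $n$. A real vector is \emph{good} if $\la$ is negative on it, or if it is a simple root or $\alpha$. We must show that all poles are good. If $Q(\gamma)>0$, then $\la$ is strictly convex in the direction $\gamma$, so a segment in that direction with good ends is good. We write $(a,b)$ for $ax+by$.

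\section{Large labels and three diagrams of rank three}\label{S5}

\begin{proposition}\label{large}
If $b=k_{xy}\ge\frac72$ is not an integer, there are infinitely many critical degrees.
\end{proposition}

\begin{proof}
Put $d=b+\frac12$, $s_y(a,c)=(a,2a-c)$ and $s_x(a,c)=(dc-a,c)$. Then
\[f(a,c):=\la(s_xs_y(a,c))=4a^2-(b+4)ac+(\tfrac b2+\tfrac54)c^2-(2b+2)a+(b+\tfrac32)c .\]
The discriminant $b^2-4$ is not a rational square. The quadratic part at $(t,1)$ is negative for $t=1$ and positive for $t=d-1$. It is also positive for $t=(b+\frac32)/(2b+2)<1$, where $s_xs_y(t,1)$ is a multiple of $(1,-1)$. So Lemma \ref{pell} applies with $o=2$, and $1<\tau<d-1$.

Take $T(m,n)$ with hubs $y$ and spokes $x$, and apply Lemma \ref{refl} with $s_y$. The poles other than $y$ lie on segments $[\beta,s_y\beta]$, where $\beta=x$ or
\begin{equation}\label{sub}
\beta=(a,c),\qquad 1\le c\le a\le\min\bigl((d-1)c+1,\ \mu c+2\bigr).
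\end{equation}
Apart from $x$ and $y$ they belong to $D=\{(a,c):c\ge1,\ c/2\le a\le(d-1)c+1\}$. Thus $(d+1,1)$ is not a pole, and we can apply Lemma \ref{refl} again with $s_x$.

The map $s_x$ sends $y$, $(1,1)$, $(1,2)$ and the points \eqref{sub} into $D\cup\{y\}$. So the final poles lie in the convex hull of $x$, $y$, $D$ and the points $s_xs_y\beta$ with $\beta$ as in \eqref{sub}. Checking the two extreme values of $a$ shows that $\la<0$ on $D$. The points $s_xs_y\beta$ are good, by $f(c,c)<0$ and Lemma \ref{pell}. Finally, the set $\{\la\le0\}$ in the positive quadrant is the part of the quadrant inside one branch of a hyperbola. It is convex and the zeros of $\la$ are extreme points, so all poles are good.
\end{proof}

\begin{proposition}\label{paths}
Put $b=k_{xy}$, $k=k_{yz}$ and $k'=k_{xz}$. There are infinitely many critical degrees in each of the following cases:
\begin{enumerate}
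\item $b\notin\ZZ$, $k=2$, $k'\in\NN$;
\item $b=\frac52$, $k\in\{\frac52,3\}$, $k'\in\NN\cup\{\frac52\}$;
\item $b=k=\frac32$, $k'=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1) and (2) we use
\begin{equation}\label{sig}
\la(ax+uy+wz)=\la(uy+wz)+a(\sigma-1),\qquad\sigma=a-bu-k'w\in\tfrac12\ZZ .
\end{equation}

(1) Let $n=4r-1\ge7$. Take $n$ paths $yzy\cdots y$ with $2,2r,\dots,2r,4r-2$ vertices of colour $y$. On each path mark these vertices $+-\cdots+-++$. Give $b\pm\frac12$ leaves of colour $x$ to a vertex marked $\pm$, and $k'$ such leaves to each $z$. Identify a leaf at the last vertex of each path with a leaf at the first vertex of the next. The resulting tree has $u=\binom{n+1}2$, $w=\binom n2$ and $\sigma=1$, so $\la=0$.

A subtree meeting $j\ge1$ paths has
\[\la(uy+wz)=(u-w)(u-w+1)-2u\le j(j+1)-2u .\]
Each path contributes at most $1$ to $\sigma$ and each identification subtracts $1$, so $\sigma\le1$.

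If $\sigma=1$, the subtree contains the final $++$ of every path it meets. For $j=n$ it is the whole tree. For $j<n$ we get $2u\ge4+(n+1)(j-1)>j(j+1)$.

Let $\sigma<1$. For $j=1$ the subtree is good by \eqref{sig} and Lemma \ref{prune}. For $j\ge2$ we have $a\ge1$ and $a+(1-\sigma)\ge1+\frac32u$. Hence $a(1-\sigma)>\frac34u$ and $\la<j(j+1)-\frac{11}4u$. This is negative if $j=2$ and $u\ge3$. It is also negative if $3\le j\le n$, since $u\ge2+2r(j-2)$; by convexity it suffices to check $j=3$ and $j=n$. If $j=u=2$, then $\sigma$ is an integer, $a(1-\sigma)\ge3$ and $\la\le-1$.

(2) Put $K=\frac52+k'$ and define $\eta_0\in(0,\frac25)$ by $\eta_0(K+\eta_0)=k-2$. Lemma \ref{pell} applies to
\[\la\bigl(y+ax+c(y+z)\bigr)=a^2-Kac-(k-2)c^2-\tfrac72a-kc,\]
with $\tau=K+\eta_0$ and $\tau'=-\eta_0$, because $(2K)^2+16(k-2)$ is not a square. Write $m=(\frac52+\eta)(n+1)+k'n+1$, so that $\eta\to\eta_0$.

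On a path $yzy\cdots y$ with $n+1$ vertices $y$, give mass $\frac52+\eta$ to each $y$ and mass $k'$ to each $z$. Attach leaves $x$ so that every non-empty initial segment of mass $M$ carries $\lfloor M\rfloor+1$ of them. Then subtrees satisfy $\sigma\le1+\eta u$. Those with $\sigma\le1$ are good by \eqref{sig}, since a single vertex with its leaves has $\sigma\le\frac12$.

If $\sigma>1$, then $u\ge2$. For integral $k'$ we even have $u\ge3$, because $\sigma\le u/2$. Moreover
\[\la\le\la(uy+wz)+\eta u\bigl((\tfrac52+\eta)u+k'w+1\bigr).\]
The right side decreases as $w$ runs through $u-1,u,u+1$, because $\eta k'<k-2$. Its value $G(u)$ at $w=u-1$ is quadratic in $u$, with $G(0)=2$ and $G(n+1)=0$. For fixed $u$ it tends to $2-\bigl(4-k+\eta_0(k'-1)\bigr)u$. Hence $G(u)<0$ for $u_0\le u\le n$, where $u_0=2$ if $k'=\frac52$, $u_0=3$ if $k'$ is a positive integer, and $u_0=4$ if $k'=0$. In the remaining case $k'=0$, $u=3$, formula \eqref{sig} gives $\la\le-7+\frac92$.

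(3) Write $+$ for $x$ and $-$ for $z$. Let $l\ge3$ be odd. Concatenate $3l-2$ blocks $+-+\cdots+$, all of length $l$ except the middle one, which has length $3l-2$. Add a $+$ at each end. This word has length $3l^2$ and sum $3l$. Insert $y$ between consecutive letters and at both ends to obtain a path.

A subpath with ends $y$, having $c\ge1$ letters of sum $s$, has $\la=\frac12(s^2-3c)$. We always have $s\ge-1$, so only $s\ge2$ needs checking. The subword then contains $s-2$ whole blocks and two more letters. If the middle block is among them, then $c\ge sl\ge s^2/3$, with equality throughout only for the whole word. Otherwise $3l\ge2s-1$, and $3c\ge6+(s-2)(2s-1)>s^2$.

Suppose a subpath has $j\in\{1,2\}$ ends of colour $x$, with $a$ vertices $x$ and $u\ge1$ vertices $y$ in all. No three consecutive letters are equal, so $a\le\frac23(u+j)$. These ends contribute $j(2a-j-1-\frac32u)<0$ to $\la$. The same holds for $z$, so every subpath is good.
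\end{proof}

\begin{example}
The matrix used in \cite{F} as a counterexample to specialization has rows $(2,-2,-1)$, $(-1,2,-1)$, $(-3,-1,2)$. By case (1), its quantum group has a minimal relation in each of the degrees
\[\tbinom{n+1}2\alpha_1+\Bigl(1+\tfrac{n(5n+1)}4\Bigr)\alpha_2+\tbinom n2\alpha_3,\qquad n=7,11,15,\dots\]
\end{example}

\section{The label $3/2$}\label{S6}

A \emph{bridge} from a heavy edge $xy$ consists of a disjoint heavy edge $uw$, of label $k$, and a path of simple edges $y=p_0,p_1,\dots,p_g=u$ with $g\ge1$. At most one further edge is allowed among these vertices, and it must be simple. There are three types: no further edge (type I), the edge $wp_{g-1}$ (type II), or the edge $wx$ with $g=1$ (type III).

A vertex of a tree, of colour $i\notin\{x,y\}$, is said to have $\lceil k_{ix}\rceil$ \emph{$x$-ports} and $\lceil k_{iy}\rceil$ \emph{$y$-ports}.

In this section $k_{xy}=\frac32$ and $X=x+y$, so $Q(X)=\frac12$. A \emph{string of size} $s$ is an alternating path of degree $sX$. Subpaths of strings of size at most $3$ are good. A \emph{link} is a string $yxyxyx$, with vertices numbered $1,\dots,6$.

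\subsection{At least three ports}

\begin{proposition}\label{three}
There are infinitely many critical degrees if either
\begin{enumerate}
\item some third vertex $z$ has $\lceil k_{xz}\rceil+\lceil k_{yz}\rceil\ge3$, or
\item there is a bridge from $xy$ with $k\in\ZZ$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The tree $Z$.} In case (1) assume $k_{yz}\ge k_{xz}$ and let $Z$ be the single vertex $z$. In case (2) let $Z$ be a vertex $w$ with $k$ arms $p_g\cdots p_1$; in type II with $g\ge2$, add one more arm $p_{g-1}\cdots p_1$. Type I with $k=2$ is \emph{exceptional}: there $Z$ is the path $uwuwu$ with a possibly empty arm $p_{g-1}\cdots p_1$ at each $u$.

In all cases $Q(Z)=1$, the tree $Z$ has $N\ge3$ ports, and $K=-(Z,X)$ satisfies $\frac52\le K\le N$. In case (2), $K=N$. Put $\ve=0$ if $Z$ has an $x$-port and $\ve=1$ otherwise. Lemma \ref{pell} applies to
\[\la(\ve x+aX+cZ)=\tfrac12a^2-Kac+c^2-(2-\tfrac\ve2)a-|Z|c,\]
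with $\tau=K+\sqrt{K^2-2}\in(2K-\frac12,2K)$. Write $m=\mu n+4-\ve$ and $\nu=K-\frac\mu2\in(0,\frac14)$. The terms of the balanced sequence are $2K-1$ or $2K$.

\emph{The construction.} Take copies $Z_1,\dots,Z_n$ of $Z$ and links $\Lambda_0,\dots,\Lambda_n$. Join a $y$-port of $Z_i$ to vertex $1$ of $\Lambda_i$. If $\ve=0$, join an $x$-port of $Z_i$ to vertex $6$ of $\Lambda_{i-1}$. If $\ve=1$, join a second $y$-port to vertex $5$ of $\Lambda_{i-1}$, and delete vertex $1$ of $\Lambda_0$. In the exceptional case use the two outer ports for this.

At the other $N-2$ ports of $Z_i$ attach strings, each by its end of the colour of the port. Their sizes are as equal as possible and have sum $\ell_i-3$. These sizes are at most $3$, and in case (2) they are at least $2$. The tree has degree $\alpha=\ve x+mX+nZ$.

\emph{Bounds on subtrees.} The colours of $Z$ are tame. After pruning them, it suffices to consider a subtree which meets $c\ge1$ copies of $Z$ and uses at least two ports in each. Write its degree as $(a,b)+\zeta$, and put $K_x=-(\zeta,x)$, $K_y=-(\zeta,y)$.

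A port of these copies is \emph{lost} if its vertex is not in the subtree. Let $j'\le c$ be the number of lost outer ports in the exceptional case, and $j'=0$ otherwise. Let $j$ count the other lost ports. Then
\begin{equation}\label{zeta}
K_x+K_y=Kc-j-j'\ge2c,\qquad Q(\zeta)\le c^2-cj,\qquad|\zeta|\ge(c-j-j')|Z|.
\end{equation}
Only the middle inequality in case (2) needs comment. Outside the exceptional case, $\zeta=cw+n_1u+n_2(p_1+\dots+p_{g-1})$ with $n_1,n_2\ge c$, and
\[Q(\zeta)=c^2-n_1j_1-n_2(j-j_1),\qquad j_1=kc-n_1 .\]
In the exceptional case $Q(\zeta)=c^2-n_2j$, where $n_2\ge c$ counts the arms present.

By balance, $a,b\le M:=\mu c+4-2j-3j'$. Put $c'=c/2$ in case (1) and $c'=c$ in case (2). Each string or link contributes at most $1$ to $|a-b|$. Counting ports, and allowing for the $c-1$ links traversed, gives
\begin{equation}\label{exc}
b-a\le K_y+1-c',\qquad a-b\le\begin{cases}K_x+1-c'&\text{if }\ve=0,\\1&\text{if }\ve=1.\end{cases}
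\end{equation}
Put $t=|a-b|$. Move $(a,b)$ in the direction $X$, down until $\min(a,b)=l:=c-1$ and up until $\max(a,b)=M$. We estimate $\la$ at both ends of this segment.

\emph{The lower end.} By \eqref{zeta}, $\la((l,l)+\zeta)\le l(\frac l2-2-c)$. Adding $ty$ changes $\la$ by $t(t-1+\frac l2-K_y)\le0$. Adding $tx$ changes it by at most $\ve l/2$. So $\la\le0$ at the lower end, with equality only if $a+b\le1$ there. Our subtree has $a+b\ge2$, so it is not such a point.

\emph{The upper end.} Put $\theta=\nu c+\frac{j'}2<c'$, so that $\frac M2=K_x+K_y+2-\theta$. Then $\la((M,M)+\zeta)=\la(\zeta)-\theta M$. Subtracting $tx$ changes $\la$ by $t(t-1-K_y+\theta)$, and subtracting $ty$ changes it by $t(t-1-K_x+\theta)$. By \eqref{exc}, at the upper end
\[\la\le\la(\zeta)-\theta(M-\ve),\]
with equality only at $(M,M-\ve)$. Since $\nu<\frac14$ and $M-\ve>2c$,
\[\theta(M-\ve)\ge\nu c(\mu c+4-\ve)-\tfrac12cj+\tfrac14cj' .\]
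The equation $\la(\alpha)=0$ reads $n(1-\nu\mu)=|Z|+\nu(4-\ve)$. It implies $c^2-\nu c(\mu c+4-\ve)\le c^2|Z|/n$. Together with \eqref{zeta} this gives
\[\la\le\frac{c^2|Z|}n-|\zeta|-\frac c4(j+j').\]
For $c\le4|Z|$ this is negative because $n$ is large. For $c>4|Z|$ it is negative by \eqref{zeta}, unless $c=n$ and $j=j'=0$. In that case $\la\le0$, with equality only at $\alpha$.
\end{proof}

\subsection{Cycles}

\begin{proposition}\label{cycle}
Suppose the diagram is a cycle $x,y,w_1,\dots,w_l$, with $l\ge1$, whose heavy edges are pairwise disjoint and have label $\frac32$. Then there are infinitely many critical degrees.
\end{proposition}

\begin{proof}
\emph{The tree $Z$.} Take the path $w_1\cdots w_l$. For each of its heavy edges $w_iw_{i+1}$ except the first, attach a leaf of colour $w_i$ to $w_{i+1}$. For this tree $Z$, the number $\rho=Q(Z)$ is $1$ if the path has no heavy edge, and $\frac12$ otherwise.

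Call a subtree of $Z$ \emph{complete} if it contains the path. Let $\zeta$ be a sum of $c$ complete subtrees, of which $c_i$ contain the $i$-th leaf. Then $Q(\zeta)=\rho c^2-\sum(c-c_i)(c_i+\frac c2)$. Hence
\begin{equation}\label{comp}
\la(\zeta)\le\rho c^2-lc,\qquad\text{and}\quad\la(\zeta)<\la(cZ)\ \text{ if }c\ge3,\ \zeta\ne cZ .
\end{equation}

Let subtrees $P,P'$ meet the path in intervals $\pi,\pi'$. Then $(P,P')$ is the product of $\pi$ and $\pi'$ as roots of type $A_l$, plus a term
\[-\tfrac12(\pi_i\pi'_{i+1}+\pi'_i\pi_{i+1})+\ve(w_i,\pi')+\ve'(w_i,\pi)+2\ve\ve'\]
for each heavy edge, where $\ve,\ve'\in\{0,1\}$ record the presence of its leaf. This term can be positive only if the edge carries a leaf and one of the intervals ends at $w_i$. Inspecting these cases gives two facts. First, $Q(P)\le2$, and it follows that subtrees of $Z$ are good. Second, let $P$ be complete and let $E\ni w_1$, $E'\ni w_l$ be incomplete. Then
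\begin{equation}\label{inc}
(P,E)\le2,\qquad(P,E')\le2,\qquad(E,E')\le2 .
\end{equation}

\emph{The construction.} Lemma \ref{pell} applies to
\[f(a,c)=\la(aX+cZ)=\tfrac12a^2-2ac+\rho c^2-2a-|Z|c,\qquad\tau=2+\sqrt{4-2\rho}.\]
Take copies $Z_1,\dots,Z_n$ and links $\Lambda_0,\dots,\Lambda_n$. If $\Lambda_i$ is \emph{short} (of size $3$), join its vertex $1$ to $w_1\in Z_i$ and its vertex $6$ to $w_l\in Z_{i+1}$, whenever these copies exist. If it is \emph{long} (of size $4$), use its vertices $5$ and $2$ instead, and double each of them that has valency three.

If $\rho=1$, let $\Lambda_0,\Lambda_n$ be short and let the other sizes form the balanced sequence of slope $\mu=(m-7)/(n-1)$. If $\rho=\frac12$, let all the sizes form the balanced sequence of slope $\mu=m/(n+1)$; then $\Lambda_0,\Lambda_n$ are long. In both cases the degree is $\alpha=mX+nZ$, and
\[m=\mu n+o,\qquad o=\max(\mu,7-\mu)\in(\tfrac72,4).\]
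Any $c$ consecutive links have total size at most $\mu c+1$.

\emph{Bounds on parts.} Consider a part not contained in a copy of $Z$. Its degree is the sum of $(a,b)$, of a sum $\zeta$ of $c$ complete subtrees, and of $e\le2$ incomplete ones at its two ends. Thus
\[\la=F_c(a,b)+\la(\zeta)+R,\qquad F_c(a,b)=\la(a,b)-c(a+b),\]
where $R$ collects the terms involving the incomplete subtrees. By \eqref{inc}, each of these contributes at most $2c-a$ or $2c-b$, and their mutual product is at most $2$. Every link traversed contributes at least $(2,2)$, so $R\le0$.

Each link contributes at most $1$ to $t=|a-b|$. If $c=0$, this gives $\la(a,b)\le0$. Then either $R<0$ or the part is a subpath of a link, so it is good.

Let $c\ge1$. Apart from one of the two end links, only long links can contribute to $a-b$ with a given sign. Hence
\[t\le\min\bigl(c+1,\ (\mu-3)c+2\bigr).\]
We again move $(a,b)$ in the direction $X$. At the lower end, where $\min(a,b)=c-1$,
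\[F_c+\la(\zeta)\le-\tfrac12(c-1)(c+5)+t\bigl(t-\tfrac{c+3}2\bigr).\]
This is at most $-2(c-1)$, and also at most $-\frac14c^2+O(c)$. If $c=1$ and the part is itself the lower end, then $t=1$ and the value is negative.

\emph{Bounded $c$.} Let $A$ bound the total size of the $c+1$ links concerned, so that $a,b\le A$. At the upper end,
\[F_c(A,A-t)=A\bigl(\tfrac A2-2-2c\bigr)+t\bigl(t+1+c-\tfrac A2\bigr).\]
Suppose $c\le2$. If $\rho=\frac12$, take $A=4c+4$; then $F_c\le0$ and $\la(\zeta)<0$. If $\rho=1$, no two long links are consecutive and we take $A=4c+3$; then $F_c+\la(\zeta)\le c^2-\frac52c-1<0$.

For $c\ge3$ take $A=\mu(c+1)+1$. By \eqref{comp}, as $n\to\infty$ our bound on $F_c+\la(\zeta)$ tends to
\[(\tau-2-2\rho-l)c+\tfrac12(\tau+1)(\tau-3)+t\bigl((\tfrac\tau2-2)c+\tfrac{5-\tau}2\bigr).\]
The last term is less than $1$. As $l\ge2$ when $\rho=\frac12$, the total is less than $2.8-1.2c<0$. So for any fixed $c_0$, all parts with $c\le c_0$ are good once $n$ is large.

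\emph{Large $c$.} We now keep the term $R$; the lower end is still negative. Let $a^*,b^*=\mu c+O(1)$ be the largest values of $a,b$ among parts having the same intersection with the $Z_i$. The upper end is obtained from $(a^*,b^*)$ by subtracting $t'\le(\mu-3)c+O(1)$ copies of $x$ or of $y$. If $t'>0$, this changes $\la$ by $t'\bigl(t'-(\frac\mu2-1)c+O(1)\bigr)<0$. So only $(a^*,b^*)$ needs checking.

Put $M=\mu c+o$. If $e=0$ and the two end links have the same size, balance gives $a^*=b^*\le M$. The point is then good by \eqref{comp} and Lemma \ref{pell}, since $f(a,c)$ increases with $a$ in this range. If $e=0$ and the sizes differ, then $a^*+b^*\le2\mu c+7=2M-(2o-7)$. In general $a^*+b^*\le2M+e$. Now
\[\la\le f(M,c)+\bigl(\tfrac\mu2-1\bigr)c\,(a^*+b^*-2M-2e)+O(1),\]
which is negative for large $c$ in these remaining cases.
\end{proof}

\section{The label $5/2$}\label{S7}

In this section $k_{xy}=\frac52$. Put $v=2x+y$ and $X=3x+y$, so that $Q(v)=0$ and $Q(X)=\frac52$.

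\subsection{A large integral label}

\begin{proposition}\label{big}
There are infinitely many critical degrees if either
\begin{enumerate}
\item some vertex $z$ has an integral label $k=k_{yz}\ge4$, and $k'=k_{xz}\in\NN\cup\{\frac52\}$, or
\item there is a bridge from $xy$ with an integral label $k\ge4$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose first that $(k,k')\ne(7,0)$. Put $\ve=1$ if $k'=0$ and $\ve=0$ otherwise. Put $K=k+3k'+\frac72\ve$ and $j=\max(\lfloor k'\rfloor-1,0)$. Lemma \ref{pell} applies, with $o=0$, to
\[\la\bigl(x+bX+c(z-\ve x)\bigr)=\tfrac52b^2-Kbc+(1+\ve)c^2-\tfrac12b-(1+k'+\ve)c,\]
since $(2K)^2-40(1+\ve)$ is not a square. We have $1<\mu<\frac25K\le k-1+2j$.

Take $n$ hubs of colour $z$. Join consecutive hubs through a \emph{connector}, which is a vertex $y$ with two leaves $x$. If $\ve=0$, give each hub a leaf $x$. At the $i$-th hub attach legs of total degree $(\ell_i-1)X$, of the following two kinds:
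\begin{itemize}
\item at most $k-2$ legs of degree $X$: a vertex $y$ with three leaves $x$;
\item at most $j$ legs of degree $2X$: a doubled vertex $x$, joined to the hub and to two vertices $y$, each of which has two leaves $x$.
\end{itemize}
The tree has degree $\alpha=x+mX+n(z-\ve x)$.

A part without hubs has degree $(a,b)$ with $b\le2$ and $b-1\le a\le2b+1$, so it is good. Let a part have $c\ge1$ hubs. Removing its leaves $x$ and its second copies of doubled vertices gives a tame tree. By convexity we may therefore assume that it contains as many $x$ as possible. Each leg of the second kind then contributes $2X$, $X$ or $x$; let $i$ of them contribute $x$. Apart from at most two outer connectors, the degree is
\[P(b,i)=x+bX+c(z-\ve x)+ix,\qquad0\le i\le jc,\quad c-1\le b\le\mu c-2i .\]
An outer connector adds $v$. This changes $\la$ by at most $\bigl(\frac32(\mu-\ve)-k-2k'\bigr)c-\frac32<0$.

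The side $b=c-1$ of this polygon is good, since its integral points are degrees of tame trees (hubs with leaves $x$, joined by connectors). The vertex $P(\mu c,0)$ is good by Lemma \ref{pell}. As $Q(X)$ and $Q(2X-x)$ are positive, it remains to check the vertex with $i=jc>0$ on the line $b=\mu c-2i$, if it exists. It equals $x+cp$, where $p=\beta X+z+jx$ and $0\le\beta<\frac25K-2j$. Here
\[Q(p)=\beta\bigl(\tfrac52\beta-K+\tfrac72j\bigr)+1-j(k'-j)\le0,\qquad(p,x)-|p|=j-k'-1-\tfrac\beta2<0 .\]
So $\la(x+cp)<0$.

Now let $(k,k')=(7,0)$. Put $G(b,a)=\la(bX+az)=\frac52b^2-7ab+a^2-4b-a$. Lemma \ref{pell} applies, with $o=2$ and $\tau=(8+\sqrt{39})/5<3$, to
\[f(a,c)=G(3a-c,a)=\tfrac52a^2-8ac+\tfrac52c^2-13a+4c .\]
Take $T(m,n)$ with hubs $y$ and spokes $z$. Apply Lemma \ref{refl} at $y$ with $d_z=3$, and then at $x$ with $d_y=3$, $d_z=0$.

The poles without $z$ are $x$ or $y+ix$ with $i\le3$, which are good. The others lie on segments $[by+az,\ bX+az]$ with $c\le b\le3a-c$, where $cy+az$ is the degree of a subtree. Thus $\frac23c\le a\le\min(3c+1,\mu c+2)$. The end $by+az$ is good because $b\le3a$ and $a\le3b+1$. For the other end it suffices to check $b=c$ and $b=3a-c$. If $c=0$, these points are $z$ and $3X+z$, which are good. If $c\ge1$, then $G(c,a)\le\frac52c^2-4ac-4c<0$. In particular $f(\frac23c,c)=G(c,\frac23c)<0$, so Lemma \ref{pell} and convexity in $a$ settle $b=3a-c$.

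(2) Put $\gamma=p_0+\dots+p_{g-1}$ and $Y=u+\gamma+3x$. Then
\[f(a,c)=\la(aY+cw)=\tfrac52a^2-Kac+c^2-(g+4)a-c,\]
where $K=k$, $k+1$ or $k+3$ in types I, II, III respectively. Lemma \ref{pell} applies with $o=2$, and $1<\tau<\frac25K\le k-1$. Take $T(m,n)$ with hubs $w$ and spokes $u$. Give each spoke a tail $p_{g-1}\cdots p_0$, whose last vertex carries three leaves $x$.

All colours except $x$ are tame; prune them. A pruned subtree without hubs is a vertex or a star $y+ix$ with $i\le3$. Any other has degree $cw+au+N\gamma+ix$, with $N\le a$ and $i\le3N$. For $i=0$ this is the degree of a tame tree. By convexity in the directions $x$ and $\gamma+3x$, it remains to check $aY+cw$ for $c-1\le a\le\mu c+2$. The lower end is good because $f(c-1,c)<0$ for $c\ge2$, and the upper end is good by Lemma \ref{pell}.
\end{proof}

\subsection{Returning paths}

\begin{proposition}\label{return}
Let $R$ be a coloured path with colours outside $\{x,y\}$, such that $Q(R)\ge-1$ and $\la<0$ on its subpaths with at least two vertices. Suppose that $R$ has exactly two ports, one at each end, both coming from simple edges. If they have the same colour, suppose also that the ends are distinct vertices. Then there are infinitely many critical degrees.
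\end{proposition}

\begin{proof}
Up to exchanging $x$ and $y$, the ports are $x,y$ (first case) or $x,x$ (second case). Take $n\equiv0\pmod3$ in the first case and $n\equiv2\pmod3$ in the second.

\emph{The construction.} Form a chain $S_0,R_1,S_1,\dots,R_n,S_n$, where the $R_i$ are copies of $R$ and the $S_i$ are paths $yxy\cdots y$. A $y$-port is joined to the nearer end of the adjacent $S_i$, and an $x$-port to the vertex next to that end. In the second case delete the left end of $S_3,S_6,\dots$. Take $S_0$ and $S_n$ as short as possible. The other $S_i$ will have $H$ or $H+1$ vertices $y$, with $H$ chosen below.

Apply Lemma \ref{refl} at $x$, with $d_y=3$ and $d_i=k_{xi}$ for the colours of $R$. Let $\beta=(a,b)+\zeta\ne x$ be the degree of a subtree, and put $K_x=-(\zeta,x)$, $K_y=-(\zeta,y)$. Then $s\beta=\psi x+bv+\zeta$ with $\psi=b-a+K_x$, and
\begin{equation}\label{cusp}
\la(s\beta)=\la(\zeta)+\psi(\psi-1-K_x)-\kappa b,\qquad\kappa=3+2K_x+K_y-\tfrac32\psi\in\tfrac12\ZZ .
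\end{equation}

Each $S_i$ contributes at most $1$ to $b-a$. A shortened $S_i$ contributes at most $0$ if the subtree meets $R_i$. So a subtree containing $c$ whole copies of $R$, and meeting no other, has $\psi\le\psi_c$ and $\kappa\ge\kappa_0$, where
\[(\psi_c,\kappa_0)=\bigl(2c+1,\tfrac32\bigr)\quad\text{or}\quad\bigl(\tfrac{8c+5}3,\tfrac12\bigr)\]
in the two cases. Equality holds for the whole tree. A partial copy of $R$ at an end raises $\kappa$ by at least $\frac12$.

Put $F(c)=\la(cR)+\psi_c\bigl(\psi_c-1+c(R,x)\bigr)=\rho c^2+O(c)$. Here $\rho=Q(R)+2$ or $Q(R)+\frac{16}9$, so $\rho>0$. The number $F(n)/\kappa_0$ is an integer. We choose it as the total number of vertices $y$. Then $\la(\alpha)=0$ and $\kappa_0H=\rho n+O(1)$.

\emph{Subtrees meeting at most one copy of $R$.} The degree $\beta$ is good, by pruning $x$ and $y$. If no copy is met, then $|\psi|\le1$ and $b\ge1$, so $\la(s\beta)<0$. Otherwise $0\le\psi\le K_x+2$. For $\psi\le K_x+1$, all terms of \eqref{cusp} are non-positive, and they vanish together only at a simple root. For $\psi=K_x+2$ we have $\zeta=R$, $b\ge\psi$, and $(\psi,\kappa)=(3,\frac32)$ or $(4,1)$. So $\la(s\beta)\le\la(R)+\psi(1-\kappa)<0$.

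\emph{Subtrees meeting $c\ge2$ copies.} Here $\psi\ge0$ and $b\ge(c-1)(H-2)$. If $s\beta=\beta+tx$ with $t\ge0$, then $\la(s\beta)-\la(\beta)=t(\frac b2-1)$. So it suffices to treat $s\beta$. If $\kappa>\kappa_0$, then
\[\la(s\beta)\le\rho c^2+O(c)-(\kappa_0+\tfrac12)(c-1)(H-2)\le(c-1)\bigl(O(1)-\tfrac H2\bigr)<0 .\]
If $\kappa=\kappa_0$, then $\zeta=cR$ and $\psi=\psi_c$. The inner paths $S_i$ are then whole, and the two end pieces have at least as many vertices $y$ as $S_0$ and $S_n$. Hence
\[\la(s\beta)=F(c)-\kappa_0b\le F(c)-F(n)+\kappa_0(n-c)(H+1)=(n-c)\bigl(O(1)-\rho c\bigr).\]
This is negative for $c_0\le c<n$, with $c_0$ independent of $n$. For $c<c_0$ use $b\ge H-2$ instead. For $c=n$ the subtree is the whole tree.
\end{proof}

\section{On the finite generation problem}\label{S8}

\begin{proof}[Proof of Theorem \ref{main}]
By Section \ref{S2}, all three assertions concern the numbers $r_\alpha$ for $B=\overline C$. If $\overline C$ is integral, it is a symmetric generalized Cartan matrix. Then $\rr$ is generated by the Serre relations \cite{GK}, and Proposition \ref{spec} gives finite generation.

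Suppose $\overline C$ is not integral. By Proposition \ref{crit}, it suffices to find a full subdiagram with infinitely many critical degrees. By Proposition \ref{large} we may assume that all non-integral labels are $\frac32$ or $\frac52$. We use two observations.

First, since $C$ is not symmetrizable, the products of the $c_{ij}$ in the two directions around some cycle differ. A shortest such cycle has no chord. It contains an edge with $c_{ij}\ne c_{ji}$, which is heavy.

Second, let disjoint heavy edges $xy$, $uw$ be joined by a shortest path $y=p_0,\dots,p_g=u$, with no other heavy edge among these vertices. The only possible further edges are $xp_1$, $wp_{g-1}$ and, if $g=1$, $xw$. So either $xy$ lies in a triangle with two simple edges, or we have a bridge.

\emph{Case 1: some edge $xy$ has label $\frac52$.} Suppose another heavy edge meets it, with third vertex $z$ and $k_{yz}\ge k_{xz}$. If one of these two labels is $\frac32$, apply Proposition \ref{three}(1) to that edge. Otherwise apply Proposition \ref{paths}(1) if $k_{yz}=2$, Proposition \ref{paths}(2) if $k_{yz}\in\{\frac52,3\}$, and Proposition \ref{big}(1) if $k_{yz}\ge4$.

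Next suppose that $xy$ lies on a chordless cycle whose other edges are simple. Then Proposition \ref{return} applies to the rest $R$ of the cycle, as $Q(R)=1$.

In the remaining case there is another heavy edge, by the first observation. The nearest one gives a bridge, by the second. If $k\ge4$, apply Proposition \ref{big}(2). If $k\le3$, apply Proposition \ref{return} to the path
\[p_1\cdots p_g\,w\,p_g\cdots p_1,\qquad p_1\cdots p_g\,w\,p_{g-1}\cdots p_1,\qquad\text{or}\qquad u\,w\]
in types I, II, III respectively. We have $Q(R)=5-2k$ in type I and $Q(R)=2-k$ otherwise, so $Q(R)\ge-1$. Every subpath prunes to a vertex or to $uwu$, and $\la(2u+w)=2-2k<0$.

\emph{Case 2: no label is $\frac52$, and some heavy label is integral.} Choose an edge $xy$ of label $\frac32$ and an integral heavy edge at minimal distance from each other. If they meet, Proposition \ref{three}(1) or Proposition \ref{paths}(1) applies. Otherwise minimality lets us use the second observation. We apply Proposition \ref{cycle} to the triangle, or Proposition \ref{three}(2) to the bridge.

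\emph{Case 3: all heavy labels are $\frac32$.} If two heavy edges meet, Proposition \ref{paths}(3) or Proposition \ref{three}(1) applies. Otherwise Proposition \ref{cycle} applies to the cycle of the first observation.
\end{proof}

\section{Application}\label{S9}

\begin{proof}[Proof of Theorem \ref{undec}]
By the negative solution of Hilbert's tenth problem \cite{M}, no algorithm decides whether a finite system $\Sigma$ of equations of the forms $m_i=1$, $m_i+m_j=m_k$, $m_im_j=m_k$ has a solution $(m_1,\dots,m_s)\in\NN^s$.

Given $\Sigma$, let $I=\{x,y,*,0,0',\dots,s,s'\}$. Write $m_*,m_i,m_i'$ for the coordinates at $*,i,i'$. Let $B_0$ be the pull-back of the matrix of Proposition \ref{paths}(3) under the map sending every index other than $x,y$ to $z$. Consider the polynomials
\[m_*(m_*-1),\qquad m_i(m_i'-m_i+1-m_*),\qquad m_i'(m_i-m_i'+1-m_*)\qquad(0\le i\le s).\]
For each equation of $\Sigma$ add, according to its form, the polynomial
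\[(m_0'+\dots+m_s')(m_i-m_*),\qquad m_*(m_i+m_j-m_k),\qquad\text{or}\qquad m_im_j'-m_km_* .\]
Each of these is an integral combination of products of two distinct coordinates and of terms $m(m-1)$. So each is the function $\la$ of a symmetric integral matrix. Call these matrices $B_1,\dots,B_N$.

Put $B=B_0+\sum\xi_hB_h$, with $1,\xi_1,\dots,\xi_N$ linearly independent over $\mathbb Q$. The braiding matrix consists of Laurent monomials in the algebraically independent elements $q^{1/2},q^{\xi_1},\dots,q^{\xi_N}$. It is computable from $\Sigma$, and the numbers $r_\alpha$ do not depend on the choice of the $\xi_h$. The integral zeros of $\la$ for $B$ are the common zeros for $B_0,\dots,B_N$.

At a common zero in $\NN^I$, either $m_*=0$ and all $m_i+m_i'\le1$, or $m_*=1$ and all $m_i=m_i'$. In the second case, either all $m_i$ vanish or $(m_1,\dots,m_s)$ solves $\Sigma$.

Suppose $\Sigma$ has no solution. Then the coordinates $m_*,m_i,m_i'$ are bounded. The equation for $B_0$ bounds the other two, as $B_0$ is positive definite on the span of $x$ and $y$. By Proposition \ref{spec}, the defining ideal is finitely generated.

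Suppose $\Sigma$ has a solution. Take the path of Proposition \ref{paths}(3) with $l\equiv3\pmod4$ large. It has $3l(l-1)/2$ vertices $z$, an odd number, which equals $1+2\sum_{i=0}^sm_i$ for a suitable $m_0\in\NN$. Recolour these vertices so that $*$ occurs once and $i,i'$ occur $m_i$ times each. The degree $\alpha$ of the new path is a common zero. Its finitely many proper subpaths with at least two vertices have $\la<0$ for $B_0$, hence also for $B$ when the $\xi_h$ are small. Since $r_\alpha$ does not depend on the $\xi_h$, Proposition \ref{crit} gives $r_\alpha>0$. This holds for infinitely many $l$, so the defining ideal is not finitely generated.
\end{proof}

\end{document}
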